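\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathrm B}
\newcommand{\wt}{\widetilde}
\newcommand{\mA}{\mathcal A}
\newcommand{\mG}{\mathcal G}

\begin{document}

\title[Faber--Krahn inequalities for clamped Bilaplacians]
{The Faber--Krahn Inequality for the Clamped $p$-Bilaplacian
and its Sharp Stability for $p=\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dependence on the open set $\Om\subseteq\R^n$ of
\[
\La_{p,q}(\Om):=\inf_{u\ne0}\frac{\|\De u\|_{L^p(\Om)}}{\|u\|_{L^q(\Om)}}
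\]
under clamped boundary conditions. Katzourakis and Parini proved that balls
minimise $\La_{\infty,\infty}$ at fixed volume. Our first main result is that,
for $n\ge3$, balls minimise $\La_{p,q}$ for every $q\ge n$ and every $p\ge2$ in
the range of compact embedding, and also for $p=q\ge n/2+2$. This proves a
conjecture of Bucur and Laugesen for these exponents. Our second main result is
a quantitative inequality for $p=\infty$ and $n\le q\le\infty$: the relative
excess of $\La_{\infty,q}(\Om)$ over its value on the ball controls the square
of the Fraenkel asymmetry of $\Om$, and the square is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subseteq\R^n$ be nonempty, bounded and open. No regularity of its
boundary is assumed. For $1<p<\infty$ the clamped space is
$\mathcal W^{2,p}_{\mathrm C}(\Om):=W^{2,p}_0(\Om)$, and, following \cite{KP},
\[
\mathcal W^{2,\infty}_{\mathrm C}(\Om):=\bigcap_{1<r<\infty}
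\big\{u\in W^{2,r}_0(\Om):\De u\in L^\infty(\Om)\big\}.
\]
This paper concerns the eigenvalues
\begin{equation}\label{eig}
\La_{p,q}(\Om):=\inf_{u\in\mathcal W^{2,p}_{\mathrm C}(\Om)\setminus\{0\}}
\frac{\|\De u\|_{L^p(\Om)}}{\|u\|_{L^q(\Om)}},
\qquad\text{where }\ \sigma:=\frac2n+\frac1q-\frac1p>0 .
\end{equation}
By the Calder\'on--Zygmund inequality and Rellich's theorem, the infimum is
positive and attained. For $p=q<\infty$, its $p$-th power is the first clamped
eigenvalue of the $p$-Bilaplacian $\De(|\De u|^{p-2}\De u)$. For $p=q=\infty$
it is the first clamped eigenvalue of the $\infty$-Bilaplacian.

We ask whether a ball minimises $\La_{p,q}$ among sets of given measure. For
$p=q=2$ this is Rayleigh's conjecture. Building on Talenti's reduction to a
problem on two balls \cite{T2}, Nadirashvili \cite{N} proved it for $n=2$, and
Ashbaugh and Benguria \cite{AB} for $n=2,3$. The reduction cannot give the sharp
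constant when $n\ge4$ \cite{AL}. The cases $n=4,5$ were obtained recently by
another method in the preprints \cite{S,DSZ}.

At the other end of the scale, Katzourakis and Parini \cite[Theorem 1.2]{KP}
settled $p=q=\infty$ in every dimension, for $C^{1,1}$ domains. Bucur and
Laugesen \cite{BL2} then settled all exponents in the plane, and the case
$q=\infty$, $p>n/2$ for $n\ge3$. They conjectured that the ball is optimal
whenever $\sigma>0$ \cite[Conjecture 3]{BL2}; the letters $p$ and $q$ are
interchanged in their paper. Their comparison theorem for two-valued sources
\cite{BL1} also yields the case $p=\infty$, $q\ge(3n-1)/4$. These results for
general $n$ all need one exponent to be infinite. Our first main result allows
both to be finite.

\smallskip
\noindent\textbf{Notational convention:} \emph{$\B$ is a ball with
$|\B|=|\Om|$, $\omega_n$ is the measure of the unit ball, and $p'=p/(p-1)$.
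Clamped functions are extended by zero to $\R^n$.}

\begin{theorem}[Faber--Krahn inequality for finite and infinite exponents]
\label{thm1}
Let $n\ge3$, $2\le p\le\infty$ and $\sigma>0$. Suppose that either
\[
\text{\rm(a)}\quad n\le q\le\infty,
\qquad\text{or}\qquad
\text{\rm(b)}\quad p=q\ge\frac n2+2 .
\]
Then every nonempty bounded open set $\Om\subseteq\R^n$ satisfies
\[
\La_{p,q}(\Om)\ \ge\ \La_{p,q}(\B).
\]
If equality holds, then $\Om$ coincides with a ball up to a Lebesgue null set.
\end{theorem}

In particular, the Faber--Krahn inequality for the clamped $p$-Bilaplacian holds
for all $p\ge\min\{n,\,n/2+2\}$. The threshold in (b) is within $2$ of the best
that the two-ball reduction can give, because the reduction loses the sharp
constant when $q<n/2$ (Remark \ref{limit}). For $n\ge6$ the assumption $p\ge2$
follows from (a) and $\sigma>0$, so the theorem proves the whole part $q\ge n$
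of the conjecture. It says nothing about Rayleigh's case $p=q=2$.

The recent preprint \cite{L} of Leylekian appears, from its title and
bibliography, to address the diagonal $p=q$. We have not been able to consult
its text, and we claim no priority for any case that it contains.

Our second main result strengthens the inequality of \cite{KP} at $p=q=\infty$
itself. It involves the Fraenkel asymmetry
\[
\mA(\Om):=\inf_{x\in\R^n}\frac{|\Om\,\triangle\,(x+\B)|}{|\Om|}.
\]

\begin{theorem}[Sharp stability for the clamped $\infty$-eigenvalues]\label{thm2}
Let $n\ge2$ and $n\le q\le\infty$. There is $\kappa=\kappa(n,q)>0$ such that
every nonempty bounded open set $\Om\subseteq\R^n$ satisfies
\[
\La_{\infty,q}(\Om)\ \ge\ \big(1+\kappa\,\mA(\Om)^2\big)\,\La_{\infty,q}(\B).
\]
The exponent $2$ cannot be replaced by a smaller one.
\end{theorem}

The hinged counterpart of Theorem \ref{thm2} is a statement about the torsion
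function, and follows from the work of Acampora, Lamboley and Mazari-Fouquer
\cite{ALM}. We know of no earlier estimate with the optimal exponent in the
clamped case.

We end the introduction by relating the proofs to existing methods. Theorem
\ref{thm1} starts from the two-ball reduction of \cite{T2,N,AB}, written in the
volume variable as in \cite{BL1}. In the linear case the reduced problem is
solved with Bessel functions. In \cite{BL1} it is treated with the source $\De u$
held fixed, and it is shown there that this approach fails for every finite $q$
when $n\ge3$. We instead take an optimal source, and compute the second variation
when the source and the volumes of the two balls move together. The resulting
inequality is incompatible with both balls being nonempty.

For Theorem \ref{thm2} we apply the quantitative Saint-Venant inequality of
Brasco, De Philippis and Velichkov \cite{BDV} to the median level set of the
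eigenfunction. A similar passage from a Talenti deficit to a torsion deficit is
made in \cite{ALM}. The asymmetry is then carried from this level set to $\Om$,
with no loss in the exponent, by an $L^1$ contraction argument in the manner of
Brezis and Strauss \cite{BS}.

\section{The Faber--Krahn inequality and the problem on two balls}\label{sec2}

In this section we deduce Theorem \ref{thm1} from a statement in one variable.
By scaling, we assume from now on that $|\Om|=1$. Set
\[
\gamma:=1-\frac2n,\qquad k(m):=n^{-2}\omega_n^{-2/n}\,m^{-1-\gamma},\qquad
\mG:=\Big\{g\in L^p(0,1):\int_0^1g=0\Big\}.
\]
For $g\in\mG$ and $a\in[0,1]$ we write $b:=1-a$, $\wt g(s):=-g(1-s)$ and
\[
F(m):=\int_0^mg,\qquad \wt F(m):=\int_0^m\wt g=F(1-m).
\]
We then define
\[
v(s):=\int_s^aFk\quad(0<s<a),\qquad \wt v(s):=\int_s^b\wt Fk\quad(0<s<b).
\]
These are the radial Dirichlet potentials of $g$ and $\wt g$ on balls of
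measures $a$ and $b$, as functions of $s=\omega_n|x|^n$. Let
\[
N(g,a):=\Big(\int_0^a|v|^q+\int_0^b|\wt v|^q\Big)^{1/q},\qquad
K:=\sup\big\{N(g,a):\|g\|_p\le1,\ 0\le a\le1\big\}.
\]
For $q=\infty$, $N(g,a)$ is the larger of the two supremum norms. Note the
symmetry $N(g,a)=N(\wt g,b)$.

\begin{lemma}\label{exist}
The supremum $K$ is finite, and is attained at a pair $(g,a)$ with $g$
nonincreasing and $\|g\|_p=1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{exist}]
If $\|g\|_p\le1$, then $|F(m)|,|\wt F(m)|\le m^{1-1/p}$. Hence $|v|$ and
$|\wt v|$ are bounded by $\int_s^1m^{1-1/p}k(m)\,dm$, which is in $L^q(0,1)$
because $\sigma>0$. Weak convergence of $g$ (weak* if $p=\infty$) implies
pointwise convergence of $F$. By dominated convergence, $N$ is therefore
continuous along such sequences with $a$ convergent, and a maximiser exists.
Replace $F$ by $|F|$, and then $g$ by its signed decreasing rearrangement.
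Neither step changes $\|g\|_p$ or decreases $N$.
\end{proof}

The next proposition is proved in Section \ref{sec3}.

\begin{proposition}[One ball is empty]\label{main}
Assume the hypotheses of Theorem \ref{thm1}, or else that $n=2$, $p=\infty$ and
$q\ge2$. If $g\in\mG$ is nonincreasing, $\|g\|_p=1$ and $0<a<1$, then
$N(g,a)<K$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{exist}, Proposition \ref{main} and symmetry, $K=N(g,1)$ for some
$g\in\mG$ of norm one. The function $v(\omega_n|x|^n)$ is the Dirichlet potential
of $g(\omega_n|x|^n)$ on $\B$. Its normal derivative vanishes on $\partial\B$
because $F(1)=0$. It is thus admissible in \eqref{eig}, and
$K\le1/\La_{p,q}(\B)$.

Now let $u$ realise $\La_{p,q}(\Om)$, with $\|\De u\|_p=1$ and with its sign
chosen so that $a:=|\{u>0\}|>0$. Let $g$ be the signed decreasing rearrangement
of $-\De u$. Since $u$ is clamped, $g\in\mG$. For every measurable
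$E\subseteq\Om$ we have $\int_E(-\De u)\le F(|E|)$ and
$\int_E\De u\le\wt F(|E|)$. By Lemma \ref{talenti}, the decreasing
rearrangements of $u^+$ and $u^-$ are bounded by $v$ and $\wt v$ respectively.
Therefore
\begin{equation}\label{chain}
\frac1{\La_{p,q}(\Om)}=\|u\|_q\le N(g,a)\le K\le\frac1{\La_{p,q}(\B)} .
\end{equation}
Suppose that equality holds. Proposition \ref{main} gives $a=1$. The function
$W$ of Lemma \ref{talenti}, with $\Psi=F$, then vanishes; for $q=\infty$ we use
here that $W$ is nonincreasing. So almost all nonempty sets $\{u>t\}$, $t>0$,
are balls up to null sets. These balls are nested, so their union is a ball. It
agrees up to a null set with $\{u>0\}$, and hence with $\Om$.
\end{proof}

\begin{remark}[The limit of the reduction]\label{limit}
Proposition \ref{main} is false if $1<q<n/2$ and $1<p<\infty$. Indeed, let $g$
be a nonincreasing maximiser of $N(\cdot,1)$ on the unit sphere of $\mG$. Its
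Euler--Lagrange equation, derived as in \eqref{EL} below, shows that $g$ is
bounded near $1$. Together with the concavity of $F$, this makes $\wt F(s)$
comparable to $s$ near $0$. Passing from $a=1$ to $a=1-b$ lowers $\int v^q$ by
$O(b^2)$, and creates a term $\int\wt v^q$ of order at least $b^{1+2q/n}$. Thus
$N(g,1-b)>N(g,1)$ for small $b$.
\end{remark}

\section{The second variation of the two-ball problem}\label{sec3}

Here we prove Proposition \ref{main}, through a series of lemmas. Suppose for a
contradiction that $N(g,a)=K$, where $g$ is nonincreasing, $\|g\|_p=1$ and
$0<a<1$. Then $F>0$ on $(0,1)$, so $v$ and $\wt v$ are positive and decreasing.
If $q=\infty$, we obtain at once the contradiction
\[
N(g,a)=\max\{v(0),\wt v(0)\}<\max\{N(g,1),N(g,0)\},
\]
as in \cite{BL1}. Hence we assume $q<\infty$.

In this section only, we replace $k$ by $k/K$. Thus $N(\cdot,\cdot)$ is bounded
by the $L^p$ norm of its first argument, and $N(g,a)=1$. Define
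\[
\theta:=\int_0^av^q,\qquad H(m):=\int_0^mv^{q-1},\qquad f(s):=\int_s^aHk .
\]
Define $\wt\theta,\wt H,\wt f$ in the same way from $\wt v$ and $b$, so that
$\theta+\wt\theta=1$. Both $H(m)/m$ and $mk(m)$ are nonincreasing, and hence so
is $Hk$. Consequently $f$ is convex, and so is $\wt f$.

For $\zeta\in\mG$, let $v_\zeta,\wt v_\zeta$ be the potentials built from
$(\zeta,a)$. Fubini's theorem gives
\begin{equation}\label{fub}
\int_0^av^{q-1}v_\zeta=\int_0^af\zeta,\qquad
\int_0^b\wt v^{\,q-1}\wt v_\zeta=\int_0^b\wt f\,\wt\zeta,\qquad
\theta=\int_0^aFHk=\int_0^afg .
\end{equation}
The integrals converge absolutely by the bound in the proof of Lemma
\ref{exist}. Let $\phi:=F(a)=\wt F(b)>0$. The derivative of $N^q$ in $a$ equals
$q\phi\,(H(a)k(a)-\wt H(b)k(b))$ and must vanish. We may therefore set
\[
P:=H(a)k(a)=\wt H(b)k(b),\qquad X:=\phi P,\qquad \varrho:=\frac2n+\frac1q .
\]
If $p<\infty$, the first variation in $g$ gives
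\begin{equation}\label{EL}
\int_0^1|g|^{p-2}g\,\zeta=\int_0^af\zeta+\int_0^b\wt f\,\wt\zeta
\qquad\text{for all }\zeta\in\mG .
\end{equation}

\begin{lemma}\label{second}
Let $p<\infty$ and $\lambda\in\R$, and let $\zeta\in\mG$ satisfy
$\int_0^1|g|^{p-2}g\zeta=0$. Then, with $y:=\int_0^af\zeta$,
\begin{equation}\label{sv}
(q-1)\frac{(y+\lambda X)^2}{\theta\wt\theta}\ \le\
(p-1)\int_0^1|g|^{p-2}\zeta^2+\frac{(1+\gamma)X}{ab}\,\lambda^2 .
\end{equation}
If $p=\infty$, the same holds with $\zeta=0$ and the integral term omitted.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{second}]
Consider the pair $(g+\tau\zeta,\,a+\tau\lambda)$, and let $F_\tau$ be the
primitive of $g+\tau\zeta$. Its potentials are $v+\tau v_\zeta+d$ and
$\wt v+\tau\wt v_\zeta+\wt d$, with the constants
\[
d=\int_a^{a+\tau\lambda}F_\tau(m)k(m)\,dm,\qquad
\wt d=-\int_a^{a+\tau\lambda}F_\tau(m)k(1-m)\,dm .
\]
These potentials are $O(\tau)$ between the old and the new endpoints. So we may
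keep the intervals of integration $(0,a)$ and $(0,b)$ in $N^q$, with an error
$O(|\tau|^{q+1})$.

The function $H(a)k(m)-\wt H(b)k(1-m)$ vanishes at $m=a$, and its derivative
there is $-(1+\gamma)P/(ab)$. Hence
\[
H(a)\,d+\wt H(b)\,\wt d=-\frac{(1+\gamma)X}{2ab}\,\lambda^2\tau^2+o(\tau^2).
\]
Put $\dot v:=v_\zeta+\lambda\phi k(a)$ and
$\dot w:=\wt v_\zeta-\lambda\phi k(b)$. By \eqref{fub} and \eqref{EL},
\begin{equation}\label{dots}
\int_0^av^{q-1}\dot v=y+\lambda X=-\int_0^b\wt v^{\,q-1}\dot w .
\end{equation}
Since $p,q\ge2$, Taylor's formula gives
\begin{align*}
N^q&=1+\frac{q\tau^2}2\Big[(q-1)\Big(\int_0^av^{q-2}\dot v^2
+\int_0^b\wt v^{\,q-2}\dot w^2\Big)-\frac{(1+\gamma)X}{ab}\lambda^2\Big]
+o(\tau^2),\\
\|g+\tau\zeta\|_p^q&=1+\frac{q\tau^2}2(p-1)\int_0^1|g|^{p-2}\zeta^2+o(\tau^2).
\end{align*}
The first expression is at most the second. By \eqref{dots} and the
Cauchy--Schwarz inequality, the sum of the two integrals in the first line is at
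least $(y+\lambda X)^2(1/\theta+1/\wt\theta)$. As $\theta+\wt\theta=1$, this
proves \eqref{sv}.
\end{proof}

\noindent\textbf{The case $p=\infty$.} Here $q\ge n$. We have
$F\le F_0:=\min\{m,1-m\}$, so maximality forces $F=F_0$. By symmetry we may take
$a\ge1/2$, and then $\phi=b$.

The integral $\wt\theta=\int_0^b\big(\int_s^bmk(m)\,dm\big)^qds$ is homogeneous
of degree $1+2q/n$ in $b$, and its derivative in $b$ is $qX$. Hence
$bX=\varrho\wt\theta$. Moreover
\[
\theta\le v(0)H(a)\le H(a)\int_0^amk(m)\,dm=\frac n2a^2P=\frac{na^2X}{2b}.
\]
Note also that
\begin{equation}\label{elem}
(q-1)\varrho\ge3\Big(1-\frac1n\Big)\ \text{ for }q\ge n,\qquad\quad
3a+\frac{b^2}a=2+\frac{(2a-1)^2}a\ge2 .
\end{equation}
Now \eqref{sv} with $\lambda=1$ gives the contradiction
\[
2-\frac2n\ \ge\ (q-1)\,abX\Big(\frac1\theta+\frac1{\wt\theta}\Big)
\ \ge\ \Big(1-\frac1n\Big)\Big(\frac{2b^2}a+3a\Big)\ >\ 2-\frac2n .
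\]

\medskip
\noindent\textbf{The case $2\le p<\infty$.} Now $n\ge3$. Put
$\e:=1/(p-1)\in(0,1]$ and $z:=|g|^{p-2}g$, so that $g=|z|^{\e-1}z$. By
\eqref{EL} there is a constant $c$ such that
\[
z=f-c\ \text{ on }(0,a),\qquad \wt z(s):=-z(1-s)=\wt f(s)+c\ \text{ on }(0,b).
\]
Interchanging the two balls changes the sign of $c$, so we may assume $c\ge0$.
The function $z$ is continuous, and $-z'\ge P$ on $(0,1)$ because $Hk$ and
$\wt Hk$ are nonincreasing. It has exactly one zero $m_0$, and $m_0\le a$.
Consequently $d\nu:=|z|^{\e-1}dm$ is a finite measure on $(0,1)$, with
\[
\int z\,d\nu=0,\qquad\int z^2\,d\nu=1 .
\]
Let $\nu_+:=\nu((0,a))$ and $\nu_-:=\nu((a,1))$, and introduce the averages
\[
A:=\frac1{\nu_+}\int_0^af\,|z|^{\e-1},\qquad
\wt A:=\frac1{\nu_-}\int_0^b\wt f\,\wt z^{\,\e-1}.
\]
Since $\phi=\int_0^ag=\int_0^b\wt g$, we have
\begin{equation}\label{flux}
\phi=(A-c)\nu_+=(\wt A+c)\nu_-,\qquad\text{and also}\quad\phi\ge b\,c^\e .
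\end{equation}
By \eqref{fub}, $\theta=\int_0^af(f-c)\,d\nu$. Jensen's inequality, applied on
each ball, gives
\begin{equation}\label{jensen}
\theta\ge A\phi,\qquad\wt\theta\ge\wt A\phi .
\end{equation}
Finally, set $t:=\min\{1,(q-1)/(p-1)\}$ and
\begin{gather*}
\Theta:=(1-t)\theta+tA\phi,\qquad\wt\Theta:=(1-t)\wt\theta+t\wt A\phi,\\
R:=\frac{(q-1)\,aX}{\Theta},\qquad\wt R:=\frac{(q-1)\,bX}{\wt\Theta}.
\end{gather*}
The next lemma is the necessary condition which we shall contradict.

\begin{lemma}\label{key}
We have $\ bR+a\wt R\le2-2/n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{key}]
Write $\zeta=|z|^{\e-1}\xi$ in Lemma \ref{second}. The two constraints on $\zeta$
say that $\xi$ is orthogonal to $1$ and $z$ in $L^2(\nu)$. Moreover
\[
\int_0^1|g|^{p-2}\zeta^2=\int\xi^2\,d\nu,\qquad y=\int\xi f\chi_{(0,a)}\,d\nu .
\]
The functions $\xi$ which come from bounded $\zeta$ form a dense subspace of
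$L^2(\nu)$. Its intersection with a closed subspace of finite codimension is
dense in the latter. So \eqref{sv} holds for every $\xi\in\{1,z\}^\perp$.

Let $\xi_0$ be the orthogonal projection of $f\chi_{(0,a)}$ on $\{1,z\}^\perp$,
and let $D:=\int\xi_0^2\,d\nu\ge0$. We have $\int_0^afz\,d\nu=\theta$ and
$\int_0^af^2d\nu=\theta+cA\nu_+$. Using \eqref{flux}, we find
\[
D=\theta+cA\nu_+-\theta^2-\frac{A^2\nu_+^2}{\nu_++\nu_-}
=\theta\wt\theta-\frac{A\wt A\,\nu_+\nu_-}{\nu_++\nu_-}
=\theta\wt\theta-\frac{A\wt A\,\phi}{A+\wt A}.
\]
Choose $\xi=\xi_0/(p-1)$ and $\lambda=ab/(1+\gamma)$. Then $y+\lambda X$ and the
right side of \eqref{sv} are both equal to the positive number
$D/(p-1)+abX/(1+\gamma)$. Dividing by it, we obtain
\[
\frac{(q-1)\,abX}{1+\gamma}\ \le\ \theta\wt\theta-\frac{q-1}{p-1}D
\ \le\ \theta\wt\theta-tD .
\]
The function $h(x_1,x_2):=x_1x_2/(x_1+x_2)$ is concave on $(0,\infty)^2$, so
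\[
\theta\wt\theta-tD=(1-t)\,h(\theta,\wt\theta)+t\,h(A\phi,\wt A\phi)
\le h(\Theta,\wt\Theta).
\]
Multiplying by $(1+\gamma)(1/\Theta+1/\wt\Theta)$ gives the claim.
\end{proof}

The remaining lemmas provide lower bounds for $R$ and $\wt R$.

\begin{lemma}\label{averages}
We have $A<\frac n2aP$ and $\wt A<\frac n2bP$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{averages}]
The Lebesgue average $\bar f$ of $f$ over $(0,a)$ satisfies
\[
\bar f=\frac1a\int_0^amH(m)k(m)\,dm<\frac{H(a)}a\int_0^amk(m)\,dm=\frac n2aP,
\]
and similarly for $\wt f$. It suffices to bound $A$ and $\wt A$ by the respective
Lebesgue averages. For $\wt A$ this is Chebyshev's integral inequality, because
the weight $(\wt f+c)^{\e-1}$ is a nonincreasing function of $\wt f$.

If $\e=1$, then $A=\bar f$. If $\e<1$, write
\[
|z|^{\e-1}=(1-\e)\int_0^\infty\chi_{\{|z|<\ell\}}\,\ell^{\e-2}\,d\ell .
\]
Since $f$ is convex and decreasing, the distribution of $z|_{(0,a)}$ has a
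nonincreasing density on $(-c,\infty)$. For $\ell\le c$, the Lebesgue average of
$z$ over $\{|z|<\ell\}\cap(0,a)$ is therefore at most $0$. For $\ell>c$, this set
is $\{z<\ell\}\cap(0,a)$, and the average is at most $\bar f-c$. Integrating in
$\ell$ gives $A-c\le\max\{0,\bar f-c\}$. But $A-c>0$ by \eqref{flux}, so
$A\le\bar f$.
\end{proof}

\begin{lemma}\label{poho}
The following Pohozaev identities hold:
\[
aX=\sigma\theta-\frac c{p'}\big(\phi+ac^\e\big),\qquad
bX=\sigma\wt\theta+\frac c{p'}\big(\phi-bc^\e\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{poho}]
On $(0,a)$ we have $v'=-Fk$, $z'=-Hk$, $F'=|z|^{\e-1}z$ and $H'=v^{q-1}$. Hence
$\mathcal E:=FHk+|z|^{p'}/p'+v^q/q$ satisfies $\mathcal E'=FHk'$, and
\[
(m\mathcal E)'=-\gamma FHk+\frac{|z|^{p'}}{p'}+\frac{v^q}q .
\]
As $\mathcal E$ is integrable, $m\mathcal E(m)\to0$ along some sequence
$m\to0$. Also $\mathcal E(a)=X+c^{p'}/p'$ and
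$\int_0^a|z|^{p'}=\int_0^a(f-c)g=\theta-c\phi$. Integrating and using
\eqref{fub}, we get
\[
aX+\frac{ac^{p'}}{p'}=\Big(\frac1{p'}+\frac1q-\gamma\Big)\theta-\frac{c\phi}{p'}.
\]
The bracket equals $\sigma$, and $p'=1+\e$. On the second ball the computation
is the same, except that $\int_0^b\wt z^{\,p'}=\wt\theta+c\phi$.
\end{proof}

\begin{lemma}\label{small}
If $p\ge q$ and $(q-1)\varrho\ge2$, then $\wt R\ge(q-1)\varrho$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{small}]
Since $\wt f$ is convex and decreasing, the distribution of $\wt z|_{(0,b)}$ has
a nonincreasing density on $(c,\infty)$. Its moments
$J_\alpha=\int_0^b\wt z^{\,\alpha}$ satisfy
\[
J_0=b,\qquad J_\e=\phi,\qquad J_{1+\e}=\wt\theta+c\phi,\qquad
J_\e/J_{\e-1}=\wt A+c .
\]
In these terms, Lemma \ref{moment} of the first Appendix reads
\[
(1+2\e)\,\wt\theta+\frac c\e\big(\phi-bc^\e\big)\ \ge\ 2(1+\e)\,\wt A\phi .
\]
Divide by $p$, and note that $p\e=p'$ and $(1+\e)/p=\e$. With Lemma \ref{poho}
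we obtain
\[
bX\ \ge\ \varrho\,\wt\theta-2\e\,(\wt\theta-\wt A\phi).
\]
Here $t=(q-1)\e$, so $2\e\le\varrho t$. By \eqref{jensen},
$bX\ge\varrho\wt\theta-\varrho t(\wt\theta-\wt A\phi)=\varrho\wt\Theta$.
\end{proof}

\begin{lemma}\label{large}
Suppose that $p\ge4$, or that $n=3$ and $p\ge3$. Then
\[
c<aP\,(3a-1),\qquad A<3a^2P\,\frac{p-1}{p-2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{large}]
We first show that $m_0>1/3$. On $(0,m_0)$ we have $-z'\le H(m_0)k$. On $(m_0,1)$
we have $-z'\ge H(m_0)k$; for $m>a$ this follows from $-z'\ge P=H(a)k(a)$. Put
$L:=m_0H(m_0)k(m_0)$. Integrating from $m_0$, we get for $0<s<1/m_0$
\begin{equation}\label{fund}
z(m_0s)\le L\,\Phi(s),\qquad\text{where }\
\Phi(s):=\int_s^1r^{-1-\gamma}dr\le\frac1s-1 .
\end{equation}
Suppose $m_0\le1/3$. Since $\int_0^1|z|^{\e-1}z=0$ and $\e\le1/2$, \eqref{fund}
implies
\[
\int_0^1\Phi^\e\ \ge\ \int_1^3\Big(1-\frac1s\Big)^{1/2}ds
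=\sqrt6-\ln(\sqrt2+\sqrt3)>1.3 .
\]
Recall Euler's integral $\int_0^1(1/s-1)^\alpha ds=\pi\alpha/\sin\pi\alpha$ for
$0<|\alpha|<1$. If $p\ge4$, then $\e\le1/3$ and it gives
$\int_0^1\Phi^\e\le2\pi/(3\sqrt3)<1.21$. If $n=3$, then $\int_0^1\Phi=3/2$, and
Jensen's inequality gives $\int_0^1\Phi^\e\le\sqrt{3/2}<1.23$. Both are
contradictions, so $m_0>1/3$.

For $m\le a$ we have $H(m)k(m)\le P(a/m)^2$. Therefore
\[
c=\int_{m_0}^aHk\le aP\Big(\frac a{m_0}-1\Big)<aP(3a-1),\qquad
L\le\frac{a^2P}{m_0}<3a^2P .
\]
Finally, \eqref{flux}, \eqref{fund} and Euler's integral give
\[
A-c=\frac\phi{\nu_+}\le\frac{\int_0^{m_0}z^\e}{\int_0^{m_0}z^{\e-1}}
\le L\,\frac{\int_0^1(1/s-1)^\e\,ds}{\int_0^1(1/s-1)^{\e-1}\,ds}
=\frac{L\e}{1-\e}=\frac L{p-2}.
\]
Adding the bound $c<3a^2P$ proves the estimate for $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Only finite $p$ and $q$ remain. In each of the following three cases we show that
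$bR+a\wt R>2-2/n$, contrary to Lemma \ref{key}.

\emph{Case 1: $q\ge n$ and $p\le q$.} Here $t=1$. By Lemma \ref{averages}, both
$R=(q-1)aP/A$ and $\wt R=(q-1)bP/\wt A$ exceed $2(q-1)/n\ge2-2/n$.

\emph{Case 2: $n\le q<p$.} By \eqref{elem} we have
$(q-1)\varrho\ge3(1-1/n)\ge2$, so Lemma \ref{small} gives $\wt R\ge3(1-1/n)$.
Next, $\sigma\ge2/n$ and $c^\e\le\phi/b$. Lemmas \ref{poho} and \ref{large} yield
\[
\frac2n\,\theta\le aX+\frac{c\phi}b<aX\Big(1+\frac{3a-1}b\Big)=\frac{2a^2X}b .
\]
Since $\Theta\le\theta$ by \eqref{jensen}, we get $R>(1-1/n)\,b/a$. Hence, by
\eqref{elem},
\[
bR+a\wt R>\Big(1-\frac1n\Big)\Big(\frac{b^2}a+3a\Big)\ge2-\frac2n .
\]

\emph{Case 3: $p=q\ge n/2+2$.} By Case 1 we may assume $n\ge4$, so that $p\ge4$.
We have
\[
(q-1)\varrho=\frac{2(q-1)}n+1-\frac1q\ge2,
\]
and Lemma \ref{small} gives $\wt R\ge2$. Put $r:=p-2\ge n/2$. Since $t=1$, Lemma
\ref{large} gives $R>r/(3a)$. By the arithmetic-geometric mean inequality and
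$3ab<1$,
\[
\frac{rb}{3a}+\frac1r\ \ge\ 2\sqrt{\frac b{3a}}\ \ge\ 2b .
\]
Therefore $bR+a\wt R>2b-1/r+2a\ge2-2/n$.
\end{proof}

\section{Sharp stability in the case $p=\infty$}\label{sec4}

In this section we prove Theorem \ref{thm2}. Let $p=\infty$ and
$2\le n\le q\le\infty$, and let $k$ be as in Section \ref{sec2}. The letter $C$
denotes positive constants depending only on $n$ and $q$.

Let $F_0:=\min\{m,1-m\}$. We write $v_a,\wt v_a$ and $N(a)$ for the objects of
Section \ref{sec2} built from $(F_0',a)$. Every admissible $F$ satisfies
$|F|\le F_0$. So Proposition \ref{main} and \eqref{chain}, applied with
$\Om=\B$, give
\[
K=N(1)=1/\La_{\infty,q}(\B),\qquad N(a)<K\ \text{ for }0<a<1 .
\]
Let $u\in C^1(\R^n)$ realise $\La_{\infty,q}(\Om)$. We normalise it so that
$G:=-\De u$ has $\|G\|_\infty=1$, and choose its sign so that
$b:=|\{u<0\}|\le1/2$. Put
\[
a:=1-b,\qquad\delta:=K-\|u\|_q,\qquad W:=v_a-U,
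\]
where $U$ is the decreasing rearrangement of $u^+$. Since $\int_\Om G=0$, Lemma
\ref{talenti} applies to $\pm u$ with $\Psi=F_0$. Thus $W$ is nonnegative and
nonincreasing, and $\|u\|_q\le N(a)\le K$.

We have $\La_{\infty,q}(\Om)/\La_{\infty,q}(\B)\ge1+\delta/K$, so it suffices to
prove $\mA(\Om)\le C\sqrt\delta$. As $\mA(\Om)\le2$, we may assume that $\delta$
is smaller than any given constant depending on $n$ and $q$.

\begin{lemma}\label{st1}
We have $b^2\le C\delta$ and $\int_0^{3/4}W\le C\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{st1}]
On $(0,a)$ we have $v_1-v_a=\int_a^1F_0k\ge b^2/C$. If $q=\infty$, then
$N(a)=v_a(0)$, and $K-N(a)\ge b^2/C$ follows. If $q<\infty$, then
\[
K^q-N(a)^q\ge C^{-1}b^2-Cb^{1+2q/n},\qquad 1+2q/n\ge3 .
\]
This gives $K-N(a)\ge b^2/C$ for small $b$. For the other $b\le1/2$ the same
bound follows from the continuity of $N$ and $N(a)<K$. Hence $b^2\le C\delta$,
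and we may assume $a\ge7/8$.

If $q<\infty$, then
\[
C\delta\ge N(a)^q-\|u\|_q^q\ge\int_0^a(v_a^q-U^q)\ge\int_0^av_a^{q-1}W
\ge\frac1C\int_0^{3/4}W .
\]
If $q=\infty$, then $\|u^-\|_\infty\le v_{1/2}(0)<K-\delta$ for small $\delta$.
So $U(0)=K-\delta$, and $W\le W(0)\le\delta$.
\end{proof}

\begin{lemma}\label{st2}
There is a ball $\B'$ of measure $1/2$ such that the function
$e:=G+\chi_\Om-2\chi_{\B'}$ satisfies $\|e\|_{L^1(\R^n)}\le C\sqrt\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{st2}]
Let $t_0:=U(1/2)\ge0$ and $E:=\{u>t_0\}$. Choose $M\subseteq\Om$ with $|M|=1/2$
and $E\subseteq M\subseteq\{u\ge t_0\}$. Put
\[
\eta:=\int_M(1-G)=\int_{\Om\setminus M}(1+G)\in[0,1].
\]
Then $\|G+\chi_\Om-2\chi_M\|_1=2\eta$. Also $|M\setminus E|\le\eta$, because
$G=0$ a.e.\ on $\{u=t_0\}$.

Every set $\{u>t\}$ with $t>0$ either contains $M$ or is contained in it. Hence
Lemma \ref{talenti} applies with
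\[
\Psi(m):=\min\Big\{F_0(m),\ \big(\tfrac12-\eta+|m-\tfrac12|\big)^+\Big\}.
\]
We have $F_0-\Psi\ge\eta/4$ for $|m-1/2|\le\eta/4$. So, for $s\le1/4$,
\[
W(s)\ge\int_s^a(F_0-\Psi)k\ge\eta^2/C .
\]
Lemma \ref{st1} now gives $\eta\le C\sqrt\delta$. In particular $E$ is nonempty.

The set $E$ is open, $u-t_0\in W^{1,2}_0(E)$ and $-\De u\le1$. By the maximum
principle, $u-t_0$ is at most the torsion function of $E$. Let $T(E)$ be the
torsional rigidity of $E$, and let $T_0$ be that of a ball of measure $1/2$.
Since $F_0(m)=m$ on $(0,1/2)$, we have $T_0=\int_0^{1/2}(v_a-v_a(1/2))$.
Therefore
\[
T(E)\ge\int_0^{1/2}\big(U-U(1/2)\big)\ge T_0-\int_0^{1/2}W\ge T_0-C\delta .
\]
As $|E|\le1/2$, Theorem \ref{bdv} gives $\mA(E)^2\le C\delta$. Thus $E$ differs
from a ball of measure $|E|$ by a set of measure at most $C\sqrt\delta$. The
concentric ball $\B'$ of measure $1/2$ satisfies
$|M\triangle\B'|\le C\sqrt\delta+2\eta$, and the claim follows.
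\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Translate so that $\B'$ is centred at the origin, and take $\B$ concentric with
it. Let $u_0(x):=v_1(\omega_n|x|^n)$ in $\B$, and $u_0:=0$ elsewhere. Then
$u_0>0$ in $\B$ and $-\De u_0=2\chi_{\B'}-\chi_\B$ in $\R^n$. The function
$w:=u-u_0\in W^{2,2}(\R^n)$ has compact support, and
\[
\De w=\chi_\Om-\chi_\B-e .
\]
Let $S:=\{w<0\}$. Testing $\De w$ with $\min\{1,w^-/\tau\}$ and letting
$\tau\to0^+$ shows that $\int_S\De w\ge0$. The set $S$ contains
$\B\setminus\Om$, while $S\setminus\B\subseteq\{u<0\}$. Hence
\[
0\le\int_S\De w\le b-|\B\setminus\Om|+\|e\|_1 .
\]
By Lemmas \ref{st1} and \ref{st2},
$\mA(\Om)\le2|\B\setminus\Om|\le C\sqrt\delta$. This proves the inequality.

It remains to show that the exponent is optimal. Let $\Om_\tau$ be the image of
$\B$ under the matrix $\mathrm{diag}(1+\tau,(1+\tau)^{-1},1,\dots,1)$. For small
$\tau>0$ we have $\mA(\Om_\tau)\ge\tau/C$. Let $\Om_\tau'\subseteq\Om_\tau$ be
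the confocal ellipsoid of measure $1/2$, and let $u_\tau$ be the Newtonian
potential of $2\chi_{\Om'_\tau}-\chi_{\Om_\tau}$. By Theorem \ref{mac}, $u_\tau$
vanishes outside $\Om_\tau$. So
$u_\tau\in\mathcal W^{2,\infty}_{\mathrm C}(\Om_\tau)$, and
$\|\De u_\tau\|_\infty=1$.

Let $f_0$ be the Newtonian potential of $(u_0/K)^{q-1}$ if $q<\infty$, and of the
Dirac mass at $0$ if $q=\infty$. It is radial, and locally Lipschitz away from
$0$. By H\"older's inequality and the symmetry of the Newtonian kernel,
\[
\|u_\tau\|_q\ \ge\ 2\int_{\Om_\tau'}f_0-\int_{\Om_\tau}f_0,
\]
and for $\tau=0$ the right side equals $K$.

The sets $\Om_\tau$ and $\B$ have the same measure, and they differ only within
distance $C\tau$ of $\partial\B$, on which $f_0$ is constant. Hence
$\int_{\Om_\tau}f_0=\int_\B f_0+O(\tau^2)$. The same holds for $\Om'_\tau$ and
$\B'$. We conclude that $\|u_\tau\|_q\ge K-C\tau^2$, and therefore
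\[
\La_{\infty,q}(\Om_\tau)\le\big(1+C\mA(\Om_\tau)^2\big)\La_{\infty,q}(\B).\qedhere
\]
\end{proof}

\section{Appendix: A moment inequality for nonincreasing densities}

This appendix contains the inequality used in Lemma \ref{small}. The reduction to
uniform densities is Khinchine's classical device.

\begin{lemma}\label{moment}
Let $0<\e\le1$ and $c\ge0$, and let $\rho\ge0$ be nonincreasing on $(c,\infty)$.
Suppose that $J_\alpha:=\int_c^\infty y^\alpha\rho(y)\,dy$ is positive and finite
for $\alpha\in\{\e-1,0,\e,1+\e\}$. Then
\begin{equation}\label{mom}
(1+2\e)J_{1+\e}+\frac c\e\big((1+\e)J_\e-c^\e J_0\big)\ \ge\
2(1+\e)\frac{J_\e^2}{J_{\e-1}} .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{moment}]
Almost everywhere, $\rho$ is a superposition of the functions $\chi_{(c,L)}$ with
respect to a positive measure in $L$. The left side of \eqref{mom} is linear in
$\rho$. The right side is subadditive under such superpositions, by the
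Cauchy--Schwarz inequality. So it suffices to treat $\rho=\chi_{(c,L)}$, and by
continuity we may take $c>0$.

For this $\rho$, the second term on the left equals $cLJ_{\e-1}$. By homogeneity
we may assume $c=\exp(-\ell)$ and $L=\exp(\ell)$. Then $J_{\alpha-1}=2s_\alpha$,
where $s_\alpha:=\sinh(\alpha\ell)/\alpha$. With $\beta:=1+\e$, we have
$1+2\e=\beta^2-\e^2$, and \eqref{mom} becomes
\[
(\beta^2-\e^2)\big(s_{\beta+1}s_{\beta-1}-s_\beta^2\big)\ \ge\ s_\beta^2-s_\e^2 .
\]
The identity
$\sinh((\beta+1)\ell)\sinh((\beta-1)\ell)=\sinh^2(\beta\ell)-\sinh^2\ell$ turns
this into
\[
\frac{s_\beta^2-s_1^2}{\beta^2-1}\ \ge\ \frac{s_\beta^2-s_\e^2}{\beta^2-\e^2}.
\]
Now $s_\alpha^2=(\cosh2\alpha\ell-1)/(2\alpha^2)$ is a power series in $\alpha^2$
with positive coefficients, hence a convex function of $\alpha^2$. Since
$\e\le1<\beta$, the last inequality holds.
\end{proof}

\section{Appendix: Results taken from the literature}

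\noindent\textbf{Talenti's comparison.} We need the following form of the estimate
in \cite{T1}, and we recall its derivation. Here $k$ is as in Section
\ref{sec2}.

\begin{lemma}\label{talenti}
Let $|\Om|=1$, $u\in W^{1,2}_0(\Om)$ and $G=-\De u\in L^2(\Om)$. Let
$\mu(t):=|\{u>t\}|$, $U(s):=\inf\{t\ge0:\mu(t)\le s\}$ and $\mu(0)\le a\le1$.
Suppose that $\Psi\ge0$ is continuous on $[0,1]$, and that
$\int_{\{u>t\}}G\le\Psi(\mu(t))$ for all $t>0$. Then
\[
W(s):=\int_s^a\Psi k-U(s)
\]
is nonnegative and nonincreasing on $(0,a]$. If $W=0$ a.e., then $\{u>t\}$ is a
ball up to a null set for a.e.\ $t\in(0,\operatorname{ess\,sup}u)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{talenti}]
Test the equation with truncations of $u$. The coarea formula and the
Cauchy--Schwarz inequality then give, for a.e.\
$t\in(0,\operatorname{ess\,sup}u)$,
\[
\mathrm{Per}(\{u>t\})^2\le-\mu'(t)\int_{\{u>t\}}G .
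\]
So the isoperimetric ratio
$\iota(t):=\mathrm{Per}(\{u>t\})/(n\omega_n^{1/n}\mu(t)^{1-1/n})\ge1$ satisfies
$\iota^2\le-\mu'\,\Psi(\mu)k(\mu)$. Since $\mu$ is monotone, integration yields
\[
U(s)-U(s')\le\int_{U(s')}^{U(s)}\iota^2\,dt\le\int_s^{s'}\Psi k,
\qquad0<s<s'\le a .
\]
As $U(a)=0$, the first claim follows. If $W=0$ a.e., then $\iota=1$ a.e., and we
conclude by the equality case of the isoperimetric inequality.
\end{proof}

\noindent\textbf{The quantitative Saint-Venant inequality.} For an open set $E$
of finite measure, let $T(E):=\int_Ew_E$, where $w_E\in W^{1,2}_0(E)$ solves
$-\De w_E=1$.

\begin{theorem}[\cite{BDV}]\label{bdv}
For $n\ge2$ there is $c_n>0$ such that $T(E)\le(1-c_n\mA(E)^2)\,T(E^*)$ for every
nonempty open set $E\subseteq\R^n$ of finite measure, where $E^*$ is a ball with
$|E^*|=|E|$.
\end{theorem}

\noindent\textbf{Confocal ellipsoids.} Two centred, coaxial ellipsoids are
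confocal if the squares of their corresponding semi-axes differ by a common
constant.

\begin{theorem}[MacLaurin; see \cite{KL}]\label{mac}
If $E'\subseteq E$ are confocal solid ellipsoids in $\R^n$, $n\ge2$, then the
Newtonian potentials (logarithmic for $n=2$) of $\chi_{E'}/|E'|$ and
$\chi_E/|E|$ agree outside $E$.
\end{theorem}

\end{document}
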